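\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mbl}{m_{b\ell}}

\title{Search for light top squarks via the correlation of the two
$b$-jet--lepton invariant masses in the top quark sample at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Standard Model (SM) describes the data of the Large Hadron Collider (LHC)
very well, yet new particles with masses near that of the top quark may be
hidden in the top quark sample. A recent proposal looks for them as an excess
at low $b$-jet--lepton invariant mass $\mbl$. Its significance $z$ is limited
by the uncertainty on the SM spectrum. Here we construct observables from both
values of $\mbl$ in each event. For leading-order top decays with lepton cuts,
their SM mean is exactly zero for every production mechanism and spin
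correlation. Jet cuts, radiation and detector effects that act on each decay
separately enter only at second order. Consider errors with the published size
per bin and an arbitrary dependence on the production kinematics. We prove that
the systematics-limited significance rises from $z$ to at least
$z\sqrt{\kappa/\epsilon}$, where $\epsilon\ll1$ is the signal fraction and
$\kappa=1$ if the two signal masses are independent. If the signal spectrum does
not depend on the production kinematics, no analysis does better in this error
model. We also remove the pairing ambiguity and bound the statistical error.
In an illustrative analytic projection, 14 of the 15 published light-stop
benchmarks exceed $5\sigma$ at 3~ab$^{-1}$, compared with 7 at the published
systematic limit.
\end{abstract}

\section{Introduction}
The Standard Model (SM) leaves several observations unexplained, but no particle
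beyond it has appeared at the Large Hadron Collider (LHC). One possibility is that
such particles are light and that their events resemble $t\bar t$ production. A
light top squark (stop) is the standard example, and it has long been known to
give a soft spectrum of the $b$-jet--lepton mass $\mbl$~\cite{Chou,Kats}.

Sengupta~\cite{Sengupta} reported a search based on this spectrum for
$\tilde t_1\to b\tilde\chi_1^+\to b\,\ell^+\nu\tilde\chi_1^0$. With $S_i$ signal
events and background uncertainty $\delta B_i$ in bin $i$, its significance is
\begin{equation}
z=\Big[\sum_i (S_i/\delta B_i)^2\Big]^{1/2}.
\label{eq:z}
\end{equation}
A benchmark with $m_{\tilde t_1}=200$~GeV gave $z\sim10$ with ATLAS uncertainties
and $z\sim4$ with CMS uncertainties. The most complete version that we know is
due to Bagnaschi, Corcella, Franceschini and Sengupta~\cite{BCFS} (see also
Ref.~\cite{Sengupta2}). They find $z=1.9$--$10.8$ for 15 benchmarks with the ATLAS
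pre-fit uncertainties, which are about 5\% or more per bin. At fixed relative
uncertainty, these numbers do not grow with luminosity.

Here we show that this limit can be passed. A signal event has two stops, so
\emph{both} of its masses are low. A small error on the top quark decay rarely
affects both decays of the same event. To use this difference, one must control
the correlations that cuts, boosts and spins produce in the background.

Several ingredients have precedents. Lepton weights whose mean vanishes for any
top velocity were given in Ref.~\cite{Kawabata}, where lepton cuts must be
compensated by simulation. The correlation in a mixture of factorized processes
is used in ABCD methods and in anomaly detection~\cite{ABCD,TNT,FORCE}. Estimators
whose bias is a product of two errors are familiar in statistics~\cite{DML,Shah}.
Our treatment of the lepton threshold resembles that of flux-limited
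samples~\cite{LB}, and jet charge has been proposed for $b$-jet assignment
before~\cite{Nachman}. What is new, to our knowledge, is the two-sided
$t\bar t$ observable and the sharp bound on its significance.

The observables are constructed in Sec.~\ref{sec:obs}. In Sec.~\ref{sec:np} we
derive their significance and apply it to the benchmarks. We conclude in
Sec.~\ref{sec:concl}. No simulation has been performed for this work.

\section{Observables with vanishing top quark background}
\label{sec:obs}

\subsection{Production and decay}
We treat the top quark as narrow. Let $U$ denote everything in the event other
than the two decays: the top momenta, extra jets, pile-up and any unobserved
label. Let $v_1$ be the measured momenta of the $\ell^+$ and the $b$-jet, and
$v_2$ those of the $\ell^-$ and the $\bar b$-jet. We call these the two sides of
the event. A \emph{background model} is an expected yield of the form
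\begin{equation}
dN(v_1,v_2)=\int\tr\big[d\rho(U)\,M_1(dv_1|U)\otimes M_2(dv_2|U)\big].
\label{eq:model}
\end{equation}
Here $d\rho$ is an arbitrary positive $4\times4$ spin density matrix for
production. The \emph{response} $M_a$ is a positive $2\times2$ matrix that
describes the decay, measurement and selection of side $a$. For a weight $w(v)$
we write
\[
M_a[w]=\int w(v)\,M_a(dv|U),\qquad A_a=M_a[1],
\]
so that $A_a$ is the acceptance.

The \emph{reference response} $M_a^0$ is the leading-order decay with a narrow
$W$ and massless, perfectly measured decay products. It includes the cuts
$p_T(\ell)>p_{\min}=25$~GeV and $|\eta(\ell)|<2.5$ of Ref.~\cite{Sengupta}. Jet
cuts and other single-side effects are departures from it. We define
\begin{equation}
\omega=\frac{m_W^2}{m_t^2},\qquad
x=\frac{\mbl^2}{m_t^2-m_W^2},\qquad
\xi(x)=\omega+(1-\omega)x,\qquad
k^\mu=\frac{p_\ell^\mu}{\xi(x)} .
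\end{equation}
Both $x$ and the rescaled lepton momentum $k$ are measured without reconstructing
a neutrino.

\paragraph{Result 1.} \emph{For leading-order decays before cuts, $x_1$ and $x_2$
are independent of each other and of $(U,k_1,k_2)$. Each has the density}
\begin{equation}
g(x)=\frac{6(1-x)\,\xi(x)}{1+2\omega},\qquad 0\le x\le1 .
\end{equation}

\noindent\emph{Proof.} We use the known factorization of polarized top
decay~\cite{JK}. For spin vector $s$, the squared amplitude is proportional to
$(p_b\cdot p_\nu)\;p_\ell\cdot(p_t\mp m_ts)$, with the upper sign for $t$.
Momentum conservation gives
\[
2p_b\cdot p_\nu=(m_t^2-m_W^2)(1-x),\qquad
2p_t\cdot p_\ell=\mbl^2+m_W^2=m_t^2\,\xi .
\]
In the top rest frame, therefore, $p_\ell=\tfrac12m_t\,\xi\,(1,\mathbf n)$ for a unit
vector $\mathbf n$. At fixed $m_{\ell\nu}=m_W$, phase space is uniform in $x$, in
$\mathbf n$ and in the azimuth $\phi$ of the $b$ around $\mathbf n$. The
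normalized decay matrix is thus
\[
g(x)\,dx\;(1\pm\boldsymbol\sigma\cdot\mathbf n)\,
\frac{d\Omega_{\mathbf n}}{4\pi}\,\frac{d\phi}{2\pi}.
\]
The vector $k$ is the boost of $\tfrac12m_t(1,\mathbf n)$ to the laboratory, so it
depends only on $U$ and $\mathbf n$. The scalar factor $g(x_1)g(x_2)$ comes out of
the trace in Eq.~\eqref{eq:model}. \hfill$\square$

\subsection{Weights for one side}
Choose a signal window $x\le x_0<1$ and divide it into bins $I_i$. Before cuts, the
fraction of top decays in the window is
\begin{equation}
f=\int_0^{x_0}g\,dx=
\frac{6\omega x_0+3(1-2\omega)x_0^2-2(1-\omega)x_0^3}{1+2\omega}.
\label{eq:f}
\end{equation}
We call $x_0<x\le1$ the sideband. To a selected side we assign the weights
\begin{equation}
w_i(v)=\mathbf 1(x\in I_i)-\frac{P_i(k)}{1-f}\,\mathbf 1(x_0<x\le1),
\qquad
P_i(k)=\int_{I_i}g(y)\,\theta\big(\xi(y)k_T-p_{\min}\big)\,dy ,
\label{eq:w}
\end{equation}
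with $P_i=0$ for $|\eta(k)|\ge2.5$. For every $U$ they satisfy the matrix identity
\begin{equation}
M_a^0[w_i]=0 .
\label{eq:null}
\end{equation}

To see this, fix $k$ and integrate over the accepted values of $x$. The first term
of $w_i$ gives $P_i(k)$. If $P_i(k)=0$, the second term vanishes as well. If
$P_i(k)>0$, the whole sideband passes the lepton cuts, because $\xi$ is increasing
and $\eta(\ell)=\eta(k)$. The sideband has probability $1-f$, so the second term
gives $-P_i(k)$. The spin matrix depends only on $\mathbf n$, and
Eq.~\eqref{eq:null} follows.

\subsection{Weights for both sides}
Our observables are the sums
\begin{equation}
X_{ij}=\sum_{\rm events}w_i(v_1)\,w_j(v_2).
\end{equation}

\paragraph{Result 2.} \emph{In every background model,}
\begin{equation}
\langle X_{ij}\rangle=\int\tr\Big[d\rho\;
(M_1-M_1^0)[w_i]\otimes(M_2-M_2^0)[w_j]\Big].
\label{eq:second}
\end{equation}

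\noindent\emph{Proof.} Integrate $w_iw_j$ against Eq.~\eqref{eq:model} and use
Eq.~\eqref{eq:null} on each side. \hfill$\square$

\medskip
There is no term of order zero or one in $M-M^0$. The luminosity, the parton
densities and higher orders in production cannot generate a mean by themselves.
The jet energy scale, fragmentation, radiation in the decay and leptons from
$\tau$ decays enter only as a product of two effects.

The cuts on $p_T(j)$, $\eta(j)$ and the same-side $\Delta R(\ell j)$ are covered
too. For these cuts, $M_a^0-M_a$ is the distribution of the rejected decays.
Equation~\eqref{eq:second} is then a sum over events in which \emph{both} jets are
rejected.

To bound such products for arbitrary, possibly entangled, spins we use the
following fact about Hermitian matrices:
\begin{equation}
-Y_a\le\mu_a\le Y_a\quad(a=1,2)\qquad\Longrightarrow\qquad
-Y_1\otimes Y_2\le\mu_1\otimes\mu_2\le Y_1\otimes Y_2 .
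\label{eq:tensor}
\end{equation}
The upper bound holds because
\[
2(Y_1\otimes Y_2-\mu_1\otimes\mu_2)
=(Y_1+\mu_1)\otimes(Y_2-\mu_2)+(Y_1-\mu_1)\otimes(Y_2+\mu_2)\ge0 .
\]
The lower bound follows from $\mu_1\to-\mu_1$. For example, suppose that the
sideband predicts each bin to within 5\% for every $U$ and spin state. Then
$|\langle X_{ij}\rangle|$ is at most 0.25\% of the background in the cell $(i,j)$.

\subsection{Pairing of jets and leptons}
\label{sec:pair}
It is not known which jet belongs to which lepton. Let each jet carry a charge tag
$Q=\pm1$, with mean $+D$ for a $b$ and $-D$ for a $\bar b$. We assume that, given
the flavours, the tags are independent of each other and of the kinematics. The
product of the two tags has mean $-D^2$ for either pairing, so $D>0$ can be
measured in the same sample.

Let $t(v_1,v_2)$ be any weight, and label the jets $J$ and $J'$. Write $t$ for its
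value when $J$ is paired with the $\ell^+$, and $t'$ for its value in the other
pairing. We give the event the weight
\begin{equation}
W=\Omega\,t+(1-\Omega)\,t',\qquad \Omega=\frac12+\frac{Q_J-Q_{J'}}{4D}.
\end{equation}
This is symmetric under $J\leftrightarrow J'$, so we may take $J$ to be the $b$.
Then $\Omega$ has mean 1 and variance $(1-D^2)/(8D^2)$. Averaging over the tags
gives
\[
\langle W\rangle=t_{\rm right},\qquad
\langle W^2\rangle=t_{\rm right}^2+\frac{1-D^2}{8D^2}\,(t_{\rm right}-t_{\rm wrong})^2 .
\]
The wrong pairing therefore drops out of every mean, for signal and background
alike.

The cost is statistical. Let $V$ and $\gamma V$ be the expected sums of
$t_{\rm right}^2$ and $t_{\rm wrong}^2$. For a Poisson sample, the variance of
$\sum W$ is the expected sum of $W^2$. The triangle inequality then gives
\begin{equation}
{\rm Var}\sum W\le\tau^2V,\qquad
\tau^2=1+\frac{1-D^2}{8D^2}\,(1+\sqrt\gamma)^2 .
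\label{eq:tau}
\end{equation}

\section{New physics from the two invariant masses}
\label{sec:np}

\subsection{Parameter space points}
We use the 15 points of Ref.~\cite{BCFS}, listed in Table~\ref{tab}. The point T2
is the benchmark of Ref.~\cite{Sengupta}. All passed the recast of LHC searches made
there. We have not tested them against later searches such as
Refs.~\cite{ATLAS26,CMS26}.

In the chargino rest frame,
$E_b=(m_{\tilde t_1}^2-m_{\tilde\chi_1^\pm}^2)/(2m_{\tilde\chi_1^\pm})$ and
$\mbl^2\le4E_bE_\ell$. The signal therefore ends at
\begin{equation}
(\mbl^{\max})^2=(m_{\tilde t_1}^2-m_{\tilde\chi_1^\pm}^2)\times
\begin{cases}
(E_W+|\mathbf p_W|)/m_{\tilde\chi_1^\pm} & \text{for an on-shell } W,\\[2pt]
1-m_{\tilde\chi_1^0}^2/m_{\tilde\chi_1^\pm}^2 & \text{for an off-shell } W,
\end{cases}
\label{eq:end}
\end{equation}
where
$E_W=(m_{\tilde\chi_1^\pm}^2+m_W^2-m_{\tilde\chi_1^0}^2)/(2m_{\tilde\chi_1^\pm})$.
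With $m_t=172.5$~GeV and $m_W=80.4$~GeV, all 15 endpoints lie below the SM endpoint
of 153~GeV.

We take the window to contain the signal, so that $w_i$ acts on signal events as the
indicator of bin $i$. The signal then contributes to $X_{ij}$ its full yield
$S_{ij}$ in the cell $(i,j)$. We treat the two charges alike, so $S_{ij}=S_{ji}$.
With $N$ the total expected number of selected events, we define
\begin{equation}
S_i=\sum_jS_{ij},\qquad S=\sum_iS_i,\qquad \epsilon=\frac SN,\qquad
\Delta=\Big[\sum_i\delta B_i^2\Big]^{1/2}.
\end{equation}
All sums run over the window.

\subsection{Significance in the limit of large luminosity}
\label{sec:sys}
Equation~\eqref{eq:z} counts the standard deviations by which the background must
be wrong in order to imitate the signal. We extend this measure to whole events.
For a real vector $c$, let $w_c=\sum_ic_iw_i$ and $|c|^2=\sum_ic_i^2\,\delta B_i^2$.
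Let $\lambda_a(U)$ be the smallest number such that
\begin{equation}
-\lambda_a\frac{|c|}N\,A_a\le M_a[w_c]\le\lambda_a\frac{|c|}N\,A_a
\qquad\text{for all }c .
\label{eq:size}
\end{equation}
The \emph{size} $\lambda$ of the mismodelling is its root mean square over the sample:
\begin{equation}
\lambda^2=\max_{a=1,2}\ \frac1N\int\tr[d\rho\,A_1\otimes A_2]\;\lambda_a(U)^2 .
\label{eq:rms}
\end{equation}

Suppose, for instance, that an error is independent of $U$ and of spin, and shifts
the sideband-subtracted bin contents by $d_i$. Then
$\lambda^2=\sum_i(d_i/\delta B_i)^2$, which is the error model behind
Eq.~\eqref{eq:z}. Our definition also admits errors that vary arbitrarily with the
top momenta and spins. Measuring these on the same scale $\delta B_i$ is an
assumption, since the published uncertainties refer only to their average.

Let the data be the reference background plus the signal. We define $Z_1$ as the
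infimum of $\lambda$ over all background models that reproduce the expected
distribution of $v_1$. We define $Z_2$ in the same way for the distribution of
$(v_1,v_2)$. These are the best significances of any one-sided and any two-sided
analysis when statistical errors are negligible. Finally, let
\begin{equation}
\hat c_i=\frac{S_i}{\delta B_i^2},\qquad
\kappa=\frac{S\sum_{ij}\hat c_iS_{ij}\hat c_j}{\big(\sum_i\hat c_iS_i\big)^2}.
\end{equation}
Note that $|\hat c|=z$ and $\sum_i\hat c_iS_i=z^2$. One has $\kappa=1$ if the two
signal masses are independent, and $\kappa\ge1$ unless their weights $\hat c$ are
anticorrelated.

\paragraph{Result 3.} \emph{For any $t\bar t$ production and any signal in the window,}
\begin{equation}
Z_1=z,\qquad
Z_2\ge z\sqrt{\frac\kappa\epsilon},\qquad
Z_2\ge Z_0\equiv\sqrt{\frac{zN}\Delta}\,.
\label{eq:main}
\end{equation}
\emph{If the binned $\mbl$ spectrum of a selected stop does not depend on the
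production kinematics, then $Z_2=z/\sqrt\epsilon$ exactly.}

\medskip
\noindent\emph{Proof.} (i) A model that reproduces the distribution of $v_1$ has
$N$ events and gives $\sum w_{\hat c}(v_1)$ the mean $z^2$. By
Eq.~\eqref{eq:size} and the Cauchy--Schwarz inequality,
\[
z^2=\int\tr\big[d\rho\,M_1[w_{\hat c}]\otimes A_2\big]
\le\frac zN\int\tr[d\rho\,A_1\otimes A_2]\,\lambda_1\le z\lambda .
\]
Hence $Z_1\ge z$.

For the converse, let $R(dv)$ be the normalized signal distribution of $v_1$. In the
reference model, replace $\rho$ by $\rho/(1-\epsilon)$ and $M_1^0$ by
$(1-\epsilon)M_1^0+\epsilon A_1R$. This reproduces the distribution of $v_1$ and
leaves $A_1$ unchanged. It has $M_1[w_c]=A_1\sum_ic_iS_i/N$, so $\lambda_1=z$ and
$\lambda_2=0$. Hence $Z_1=z$.

(ii) Apply Eq.~\eqref{eq:tensor} to Eq.~\eqref{eq:size}, and then use the
Cauchy--Schwarz inequality. In every background model,
\begin{equation}
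\sum_{ij}c_i\langle X_{ij}\rangle c'_j
\le\frac{|c||c'|}{N^2}\int\tr[d\rho\,A_1\otimes A_2]\,\lambda_1\lambda_2
\le\frac{|c||c'|}N\,\lambda^2 .
\label{eq:bil}
\end{equation}
A model that reproduces the joint distribution has $\langle X_{ij}\rangle=S_{ij}$.
The choice $c=c'=\hat c$ gives $\kappa z^4/S\le z^2\lambda^2/N$, which is the first
bound on $Z_2$. The choice $c=\hat c$, $c'=(1,\dots,1)$ gives
$z^2\le z\Delta\lambda^2/N$, which is the second.

(iii) Stops are scalars and decay independently. The signal yield is therefore
$\int d\sigma(U')\,R_1(dv_1|U')R_2(dv_2|U')$, where the $R_a$ are probability
distributions and $\int d\sigma=S$. By hypothesis $R_a(I_i|U')=S_i/S$, so $\kappa=1$.

Add to the reference model a separately labelled, unpolarized component with rate
$d\sigma$, whose responses are $R_a$ times the unit matrix. This background model
reproduces the joint distribution exactly. It has $\lambda_a=z/\epsilon$ on a
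fraction $\epsilon$ of the events and $\lambda_a=0$ on the rest. Thus
$\lambda^2=z^2/\epsilon$, and the lower bound is attained. \hfill$\square$

\medskip
In this error model, no refinement of the one-sided search can exceed
Eq.~\eqref{eq:z}, while the second side gains a factor $1/\sqrt\epsilon$. For
$\kappa\ge1$ and $\epsilon\le0.1$, the values $10$ and $4$ of Ref.~\cite{Sengupta}
become at least $31$ and $12$. The bound $Z_0$ needs no information on $\epsilon$
or $\kappa$, and we use it from here on.

\subsection{Significance with a realistic response}
With jet cuts and a real detector, the nominal prediction $(\bar\rho,\bar M_a)$
itself differs from the reference. An experiment would subtract its simulated mean
from the statistic
\begin{equation}
T=\sum_{ij}\hat c_i\,X_{ij},
\end{equation}
to which the signal contributes $z^2$.

Let $\lambda_0$ be the size of $\bar\mu_a=\bar M_a[w_c]$, and let $\lambda$ now be
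the size of the unknown error $e_a=(M_a-\bar M_a)[w_c]$. Both are defined by
Eqs.~\eqref{eq:size} and \eqref{eq:rms} with the nominal $\bar\rho$ and $\bar A_a$.
In addition, we allow at no cost any production error with
$(1-h)\bar\rho\le\rho\le(1+h)\bar\rho$.

\paragraph{Result 4.} \emph{The background mean of $T$ differs from its nominal
value by at most $z^2\beta(\lambda)$, where}
\begin{equation}
\beta(\lambda)=\frac{(1+h)(2\lambda_0\lambda+\lambda^2)+h\lambda_0^2}{Z_0^2}.
\end{equation}
\emph{Imitating the signal therefore requires}
\begin{equation}
\lambda\ge Z_{\rm sys}\equiv\sqrt{\frac{Z_0^2+\lambda_0^2}{1+h}}-\lambda_0 .
\label{eq:zsys}
\end{equation}

\noindent\emph{Proof.} Take $c=\hat c$ on side 1 and $c=(1,\dots,1)$ on side 2.
The difference of the means is
\[
\int\tr\big[d\rho\,(\bar\mu_1\otimes e_2+e_1\otimes\bar\mu_2+e_1\otimes e_2)\big]
+\int\tr\big[(d\rho-d\bar\rho)\,\bar\mu_1\otimes\bar\mu_2\big].
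\]
Bound the first integral as in Eq.~\eqref{eq:bil}, using $\rho\le(1+h)\bar\rho$.
Its modulus is at most $(1+h)(2\lambda_0\lambda+\lambda^2)\,z\Delta/N$.

For the second integral, put $E=\rho-\bar\rho$ and $\mu=\bar\mu_1\otimes\bar\mu_2$.
Let $-Y\le\mu\le Y$ be the bound from Eq.~\eqref{eq:tensor}. Then
\[
2\tr(h\bar\rho\,Y-E\mu)=\tr[(h\bar\rho+E)(Y-\mu)]+\tr[(h\bar\rho-E)(Y+\mu)]\ge0 ,
\]
and likewise for $-\mu$. The modulus of the second integral is thus at most
$h\lambda_0^2\,z\Delta/N$. Since $z\Delta/N=z^2/Z_0^2$, the first claim follows.
Solving $\beta(\lambda)\ge1$ gives Eq.~\eqref{eq:zsys}. \hfill$\square$

\medskip
The proof does not use the explicit form of $P_i(k)$, and the signal does not
populate the sideband. The $P_i$ can therefore be tuned in simulation to reduce
$\lambda_0$, with no loss of signal.

\subsection{Significance at finite luminosity}
Let $B_i$ be the background yield in bin $i$ of one side, and let
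$q=\max_i\sqrt{B_i}/\delta B_i$. At fixed relative uncertainties, $q$ falls as
$\mathcal L^{-1/2}$. Let $\sigma_T$ be the background standard deviation of $T$,
including the pairing weights of Sec.~\ref{sec:pair}.

\paragraph{Result 5.} \emph{For the reference response and any production,}
\begin{equation}
Z_{\rm stat}\equiv\frac{z^2}{\sigma_T}\ge\frac{1-f}{\tau q\sqrt f}\;z .
\label{eq:zstat}
\end{equation}

\noindent\emph{Proof.} Fix $(U,k_1,k_2)$ and count a rejected side as having weight
zero. By Result~1 the two sides are then independent. Put $P=\sum_iP_i\le f$. On
side 1, the Cauchy--Schwarz inequality gives
\[
\langle w_{\hat c}^2\rangle=\sum_i\hat c_i^2P_i+\frac{(\sum_i\hat c_iP_i)^2}{1-f}
\le\frac1{1-f}\sum_i\hat c_i^2P_i(k_1).
\]
On side 2, the acceptance probability $P_{\rm acc}$ equals $P+1-f$ whenever $P>0$.
Hence
\[
\Big\langle\Big(\sum_jw_j\Big)^2\Big\rangle=P+\frac{P^2}{1-f}
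\le\frac f{1-f}\,P_{\rm acc}(k_2).
\]
The integral of $P_i(k_1)P_{\rm acc}(k_2)$ over all produced events is $B_i$.
Therefore
\[
V\le\frac f{(1-f)^2}\sum_i\hat c_i^2B_i\le\frac{f\,q^2z^2}{(1-f)^2},
\]
and Eq.~\eqref{eq:tau} completes the proof. \hfill$\square$

\medskip
We combine the two errors in the usual Gaussian approximation,
\[
Z^2=\min_{\lambda\ge0}\Big[\lambda^2+Z_{\rm stat}^2\,\max\{0,1-\beta(\lambda)\}^2\Big].
\]
Assume $\beta(0)<1$. The function $\beta$ is convex and $\beta(Z_{\rm sys})=1$, so
$1-\beta(\lambda)\ge(1-\beta(0))(1-\lambda/Z_{\rm sys})$ for
$0\le\lambda\le Z_{\rm sys}$. Minimizing the resulting quadratic gives
\begin{equation}
\frac1{Z^2}\le\frac1{Z_{\rm sys}^2}+\frac1{(1-\beta(0))^2\,Z_{\rm stat}^2}.
\label{eq:ztot}
\end{equation}

To show the size of the effect, we evaluate these formulas with the following
inputs. They are assumptions, and the numbers are a projection.
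\begin{itemize}
\item We take $z$ from the ATLAS pre-fit values in Table~I of Ref.~\cite{BCFS} and
assign it to the correctly paired spectrum. We set $x_0$ by Eq.~\eqref{eq:end} and
neglect signal beyond the endpoint.
\item We take $N=2.5\times10^5$ at 140~fb$^{-1}$. ATLAS observes $248\,560$ $e\mu$
events with two $b$-tags at this luminosity~\cite{ATLASxs}.
\item In place of the experimental histogram, we use bins that each hold 1\% of the
sample and have a 5\% uncertainty at every luminosity.
\item We let the nominal response miss the reference by 20\% in every bin, and we
allow an arbitrary 20\% error on production, $h=0.2$.
\item We apply Eq.~\eqref{eq:zstat} to the real sample, with $\tau=3$. By
Eq.~\eqref{eq:tau}, this covers $\gamma\le1.3$ for a tag that is right 63\% of the
time, as in the study of Ref.~\cite{CDF}. For a tag that is right 65\% of the time,
it covers $\gamma\le2.2$.
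\end{itemize}
The window then has $100f$ bins, and
\[
Z_0^2=\frac{200\,z}{\sqrt f},\qquad \lambda_0=40\sqrt f,\qquad
Z_{\rm stat}\ge\frac{(1-f)\,z}{1.2\sqrt f}\sqrt{\frac{\mathcal L}{140~{\rm fb}^{-1}}}\,.
\]

\begin{table}[ht]
\centering
\small
\begin{tabular}{lccccc|c|ccc}
\hline
Point & $m_{\tilde t_1}$ & $m_{\tilde\chi_1^\pm}$ & $m_{\tilde\chi_1^0}$ &
$\mbl^{\max}$ & $f$ & $z$~\cite{BCFS} & $Z$, 140~fb$^{-1}$ & $Z$, 3~ab$^{-1}$ &
$Z_{\rm sys}$\\
\hline
ON1   & 200 & 186.6 & 85.6  & 61  & 0.170 & 2.7  & 4.2 & 14  & 19\\
OFF1  & 200 & 156.4 & 123.3 & 77  & 0.287 & 2.6  & 2.5 & 8.8 & 13\\
OFF2  & 200 & 176.6 & 123.5 & 67  & 0.212 & 5.1  & 6.8 & 21  & 27\\
T1    & 200 & 136.2 & 54.0  & 120 & 0.760 & 10.7 & 2.2 & 9.1 & 20\\
T2    & 200 & 136.2 & 49.9  & 127 & 0.831 & 10.8 & 1.4 & 6.4 & 19\\
\hline
OFF3  & 220 & 156.4 & 118.6 & 101 & 0.532 & 1.9  & 0.6 & 2.6 & 4.6\\
OFF4  & 220 & 171.5 & 130.8 & 89  & 0.404 & 2.5  & 1.6 & 5.8 & 9.1\\
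ON2   & 220 & 191.7 & 86.1  & 93  & 0.440 & 6.1  & 3.8 & 13  & 19\\
OFF5  & 220 & 191.7 & 127.7 & 81  & 0.321 & 4.2  & 3.8 & 12  & 18\\
ON3   & 220 & 191.7 & 58.9  & 101 & 0.537 & 5.3  & 2.4 & 8.9 & 14\\
\hline
OFF6  & 180 & 166.5 & 99.2  & 55  & 0.135 & 4.8  & 8.9 & 26  & 33\\
OFF7  & 180 & 161.5 & 90.4  & 66  & 0.203 & 7.2  & 9.9 & 28  & 36\\
OFF8  & 180 & 161.5 & 130.3 & 47  & 0.096 & 2.4  & 5.5 & 18  & 25\\
OFF9  & 180 & 156.4 & 118.5 & 58  & 0.154 & 5.3  & 9.0 & 26  & 33\\
OFF10 & 180 & 146.3 & 122.2 & 58  & 0.151 & 2.4  & 4.1 & 13  & 19\\
\hline
\end{tabular}
\caption{Published one-sided significance $z$ and projected two-sided
significance. Masses are in GeV. The last three columns are the lower bounds
\eqref{eq:ztot} and \eqref{eq:zsys} for the inputs in the text, rounded down.}
\label{tab}
\end{table}

Table~\ref{tab} shows the outcome. The systematic limit rises at all 15 points, by
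factors from 1.7 to about 10. At 140~fb$^{-1}$ the projection exceeds $z$ at the
seven points with $\mbl^{\max}<70$~GeV. At 3~ab$^{-1}$ it exceeds $z$ at 13 points
and reaches $5\sigma$ at 14.

For T1 and T2 the sideband is small, and our bound stays below $z$ even at
3~ab$^{-1}$. At these two points we improve only the systematic limit.
Reference~\cite{BCFS} also lists larger post-fit values of $z$. We do not compare
with them because, as its authors note, the fit assumes that there is no signal.

Some effects lie outside Eq.~\eqref{eq:model} and are absent from the table. These
are direct links between the two decays, such as jet overlap, isolation between
opposite sides, cuts on missing momentum and non-factorizable QCD corrections.
Processes other than $t\bar t$, about 4\% of the sample of Ref.~\cite{ATLASxs}, are
also omitted. The uncertainties on all of these can enter at first order and
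require a simulation.

\section{Conclusion}
\label{sec:concl}
Using both $b$-jet--lepton masses removes the first-order dependence of the
light-stop search on each top quark decay. The weights are explicit and keep the
whole signal. For leading-order decays with lepton cuts, they cancel the $t\bar t$
background for every production mechanism and spin state.

In the error model of Sec.~\ref{sec:sys}, the published significance $z$ is the best
that one side can give. Two sides give at least $z\sqrt{\kappa/\epsilon}$. The value
$z/\sqrt\epsilon$ is optimal when the signal spectrum does not depend on the
production kinematics. The lower bounds apply to any pair-produced particle whose
$\mbl$ spectrum ends below that of the top quark.

The benchmark projection rests on assumed inputs, chiefly $\lambda_0$, $\tau$ and the
scale of production-dependent errors. An experimental study would have to determine
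them.

\end{document}
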